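\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cleanup}{\textsc{Cleanup}}
\newcommand{\ShortVC}{\textsc{ShortVC}}
\newcommand{\BestVC}{\textsc{BestVC}}
\newcommand{\AdaptiveVC}{\textsc{AdaptiveVC}}

\title{The optimal competitive ratio for orienting graphs\\ under explorable stochastic uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vertices of a hypergraph carry independent random weights with known distributions. A weight can be revealed at a cost, and the task is to identify the lightest vertex of every hyperedge. Bampis et al.\ (ESA 2021) showed that, given an exact vertex cover subroutine, one can stay within a factor of about $1.618$ of the expected optimal query cost, and that no factor below $4/3$ is possible. We close this gap for graphs: a single vertex cover computation gives ratio $4/3$ on every graph, with arbitrary query costs. For hypergraphs we obtain ratio $1.48$ without a bound on the running time, and ratio $\max\{3/2,\alpha\}+\eps$ in polynomial time from any $\alpha$-approximation for weighted vertex cover. For a single hyperedge with arbitrary costs we obtain the optimal ratio $4/3$. Finally, we show that the dependence on vertex cover cannot be removed.
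\end{abstract}

\section{Introduction}

In optimization under explorable uncertainty, some input values are known only up to an interval, and an algorithm may pay to learn them exactly. It should pay little more than the cheapest set of queries that proves its answer correct. Against an adversary, a deterministic algorithm loses a factor of $2$ already when comparing two values. It is natural to ask how much of this loss remains when the values follow known distributions.

We study this question for the \emph{hypergraph orientation} problem of Bampis, Dürr, Erlebach, de~Lima, Megow and Schlöter~\cite{BDE}. The input is a hypergraph $H=(V,E)$. Each vertex $v$ has a query cost $c_v\ge0$ and a hidden weight $w_v$. The weights are independent and continuously distributed, and $I_v=(\ell_v,r_v)$ is the smallest open interval that contains $w_v$ almost surely. For each vertex, we are given the probability that its weight lies between any two interval endpoints. An algorithm queries vertices adaptively until the intervals and the revealed weights determine the lightest vertex of each hyperedge. If $H$ is a graph, we speak of \emph{graph orientation}. This includes sorting one or several overlapping sets. An algorithm is \emph{$\rho$-competitive} if its expected cost is at most $\rho\cdot\E[\OPT]$, where $\OPT$ is the cost of a cheapest query set that suffices for the realized weights.

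The main theorem of~\cite{BDE} turns an $\alpha$-approximation for vertex cover into a graph orientation algorithm with ratio
\[
 \tfrac12\Bigl(\alpha+\sqrt{8-\alpha(4-\alpha)}\Bigr)\in[1.618,\,2],
\]
and it extends to hypergraphs up to a sampling error. The same paper proves a lower bound of $4/3$ for all algorithms, regardless of running time. It also proves a lower bound of $3/2$, even on graphs, for \emph{vertex cover-based} algorithms. These first query a vertex cover of an auxiliary graph and afterwards make only unavoidable queries. The best such algorithm is called \BestVC.

\paragraph{Our contribution.}
Our main result (Section~\ref{sec:graphs}) is a deterministic $4/3$-competitive algorithm for all graphs and arbitrary query costs. This matches the lower bound, and was previously known only for bipartite graphs. The algorithm runs in polynomial time apart from one weighted vertex cover computation. It escapes the $3/2$ barrier by covering only certain \emph{short} edges. The analysis rests on two facts. First, the other edges can be resolved by queries that the optimum makes as well. Second, the events that the two endpoints of a short edge must be queried are positively correlated. We show that this correlation suffices to round the random optimal solution to a fixed cover at a loss of $4/3$.

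For hypergraphs (Section~\ref{sec:hyper}), we prove that the ratio of \BestVC{} is exactly $3/2$, which answers a question from~\cite{BDE}. With an $\alpha$-approximation for weighted vertex cover, we achieve $\max\{3/2,\alpha\}+\eps$ in randomized polynomial time. This improves the earlier bound for every $\alpha<2$. Some such subroutine is needed, as graph orientation is as hard to approximate as vertex cover (Section~\ref{sec:hard}). Section~\ref{sec:adaptive} uses more adaptivity to obtain ratio $1.48$ for all hypergraphs and $4/3$ for a single hyperedge. The table lists the ratios for arbitrary costs when running time is not restricted.

\begin{center}
\begin{tabular}{lccc}
\hline
 & previous & this paper & lower bound~\cite{BDE}\\
\hline
graphs, sorting & $1.618$~\cite{BDE} & $4/3$ & $4/3$\\
single hyperedge & $3/2$~\cite{CHLT} & $4/3$ & $4/3$\\
hypergraphs, vertex cover-based & $1.618$~\cite{BDE} & $3/2$ & $3/2$\\
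hypergraphs & $1.618$~\cite{BDE} & $1.48$ & $4/3$\\
\hline
\end{tabular}
\end{center}
We do not determine the optimal ratio for general hypergraphs.

\paragraph{Related work.}
Explorable uncertainty goes back to Kahan~\cite{Kahan}, who treated the minimum of one set in the adversarial model. Halldórsson and de~Lima~\cite{HL} studied sorting in that model. Chaplick et al.~\cite{CHLT} considered the stochastic versions of both problems and showed how to compute an optimal decision tree for sorting one set. In their work on orientation with predictions, Erlebach et al.~\cite{ELMS} list the bounds of~\cite{BDE} as the best known and note that the competitive ratio of stochastic sorting is unknown. We are not aware of any later improvement. Other stochastic query problems include set selection~\cite{MS} and finding approximate minimizers~\cite{AN}.

Our rounding combines a sample of the optimal solution with thresholds on its marginals. This idea is due to Derakhshan, Durvasula and Haghtalab~\cite{DDH}, who used it to obtain a $3/2$-approximation for a different problem, stochastic vertex cover with edge queries. Our thresholds also depend on the probability that a query is unavoidable, which lets us exploit correlation and reach $4/3$. To work with approximate covers, we use the ellipsoid argument of Carr and Vempala~\cite{CV}.

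\section{Definitions and preliminary results}
\label{sec:prelim}

We first recall the structure of feasible query sets from~\cite{BDE} and then prove the rounding lemma behind our bounds. Events of probability zero are ignored. We write $c(S)=\sum_{v\in S}c_v$ and $x^+=\max\{x,0\}$.

\paragraph{Mandatory vertices.}
A query set is \emph{feasible} for a realization if its answers solve the instance. A vertex is \emph{mandatory} if all feasible sets contain it. Say that a hyperedge $F$ \emph{forces} $v\in F$ if $\min_{z\in F\setminus\{v\}}w_z\in I_v$. A vertex is mandatory exactly if some hyperedge forces it~\cite{EHLMS,BDE}. Let $M$ be the random set of mandatory vertices and let $A_v$ be the event $v\notin M$. Put $q_v=\PP[A_v]$ and $p_v=1-q_v$.

\paragraph{Normal instances.}
An instance is \emph{normal} if each hyperedge has at least two vertices and contains a vertex $u$, its \emph{head}, such that $\ell_u<\ell_v<r_u<r_v$ for all its other vertices $v$.

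The following routine, \Cleanup, spells out the preprocessing of~\cite{BDE} and can be run after any set of queries. Take a hyperedge $F$ that has an unqueried vertex. Let $m$ be the least weight revealed in $F$, or $\infty$ if there is none. Let $u$ be the unqueried vertex of $F$ with least $\ell_u$, with ties broken in favor of larger $r_u$. Suppose that $m\in I_u$, or that $m\ge r_u$ and $I_u$ contains the interval of another unqueried vertex of $F$. Then $F$ forces $u$ whatever the hidden weights are, and we query $u$. We repeat this as long as possible.

Afterwards, a hyperedge that is fully queried or has $m\le\ell_u$ is solved. Every other hyperedge has $m\ge r_u$. From it we delete the queried vertices and those with $\ell_v\ge r_u$, since none of them can be the lightest. If only $u$ remains, the hyperedge is solved too. The unsolved hyperedges form a normal \emph{residual instance} on the unqueried vertices, whose weights still have their original joint distribution. As \Cleanup{} queries only mandatory vertices, we may assume that the input is normal.

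Order the vertices by left endpoint, breaking ties arbitrarily, and denote this order by $\prec$. In a normal instance, a hyperedge $F$ with head $u$
\begin{itemize}
\item forces $u$ if and only if $w_v<r_u$ for some $v\in F\setminus\{u\}$;
\item forces $v\in F\setminus\{u\}$ if and only if $w_z>\ell_v$ for all $z\in F$ with $z\prec v$.
\end{itemize}
Hence $v$ is not mandatory if the weights before it are near their left endpoints and those after it are near their right endpoints. In particular, $q_v>0$.

\paragraph{Vertex covers and the optimum.}
The graph $\bar G$ joins the head of each hyperedge to the other vertices of that hyperedge. For a graph $G$ we have $\bar G=G$. We use two facts from~\cite[Section~2]{BDE}. Every feasible query set is a vertex cover of $\bar G$. Conversely, querying a vertex cover of $\bar G$ and then running \Cleanup{} solves the instance.

Whenever querying a fixed set $K$ followed by \Cleanup{} solves the instance, the queried set is $K\cup M$. Its expected cost is
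\begin{equation}\label{eq:cost}
 \cost(K)=c(K)+\sum_{v\notin K}p_vc_v=\sum_{v\in V}p_vc_v+\sum_{v\in K}q_vc_v .
\end{equation}
\BestVC{} uses a vertex cover of $\bar G$ that minimizes this expression.

Fix an optimal query set for each realization and let $U$ be its complement. Then $U$ is independent in $\bar G$ and disjoint from $M$. Put
\[
 y_v=\PP[v\in U],\qquad d_v=q_v-y_v=\PP[v\notin M,\ v\notin U].
\]
Thus $\E[\OPT]=\sum_v c_v(1-y_v)$. Two adjacent vertices are never both in $U$, so
\begin{equation}\label{eq:edge}
 d_u+d_v\ge\PP[A_u\cap A_v]\qquad\text{for every edge $\{u,v\}$ of $\bar G$.}
\end{equation}

\paragraph{Rounding.}
If $J$ is a random vertex set with $\PP[v\in J]\ge f_v$ for all $v$, then by~\eqref{eq:cost} some outcome of $J$ satisfies
\begin{equation}\label{eq:target}
 \cost(V\setminus J)\le\sum_{v\in V}c_v(1-q_vf_v).
\end{equation}
The next lemma produces independent sets $J$ with prescribed targets $f_v$.

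\begin{lemma}\label{lem:round}
Let $S$ be a random independent set of a graph, and let $0\le y_v\le\PP[v\in S]$ and $f_v\le1$ for each vertex $v$. Call $v$ \emph{needy} if $f_v>y_v$, and in that case put $a_v=(1-f_v)/(1-y_v)\in[0,1)$. Suppose that
\begin{equation}\label{eq:cond}
 f_u\le a_vy_u\qquad\text{for every needy vertex $v$ and every neighbor $u$ of $v$.}
\end{equation}
Then there is a random independent set $J$ with $\PP[v\in J]\ge f_v$ for all $v$. If the distribution of $S$ is listed explicitly, that of $J$ can be listed in polynomial time.

Moreover, the inequality in~\eqref{eq:cond} holds for a pair $u,v$ whenever $f_u+f_v\le y_u+y_v$.
\end{lemma}

\begin{proof}
By~\eqref{eq:cond}, no neighbor of a needy vertex is needy. Draw $t$ uniformly from $[0,1]$, independently of $S$. Let $P$ be the set of needy vertices with $a_v<t$, and let $N(P)$ be its neighborhood. The set $J=P\cup(S\setminus N(P))$ is independent, and $P$ takes at most $|V|+1$ values.

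A needy vertex $v$ never lies in $N(P)$, so $\PP[v\in J]\ge1-a_v+a_vy_v=f_v$. For any other vertex $u$, let $a$ be the least value of $a_v$ over its needy neighbors, with $a=1$ if it has none. Then $\PP[u\in J]\ge ay_u\ge f_u$.

For the last claim, note that $y_u+y_v\le1$ for adjacent vertices. Hence $y_u-f_u\ge f_v-y_v=(1-a_v)(1-y_v)\ge(1-a_v)y_u$.
\end{proof}

\section{Orienting (hyper)graphs by querying a vertex cover}
\label{sec:cover}

We treat graphs first, then hypergraphs, and finally the complexity of the vertex cover instances that arise.

\subsection{Orienting graphs}
\label{sec:graphs}

Let $G$ be a normal graph instance. An edge $\{u,v\}$ with $u\prec v$ is \emph{short} if $u$ and $v$ have no common neighbor $z$ with $u\prec z\prec v$. Let $G^\circ$ be the spanning subgraph formed by the short edges.

\begin{center}
\fbox{\parbox{0.92\textwidth}{
\textbf{Algorithm 1:} \ShortVC
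\begin{enumerate}\setlength{\itemsep}{0pt}
\item Compute $G^\circ$ and $q_v=\prod_{z:\{z,v\}\in E}\PP[w_z\notin I_v]$ for every $v$.
\item Compute a vertex cover $K$ of $G^\circ$ of (approximately) minimum cost, where vertex $v$ costs $q_vc_v$.
\item Query $K$ and run \Cleanup.
\end{enumerate}}}
\end{center}

\begin{theorem}\label{thm:main}
If Step~2 is solved exactly, \ShortVC{} is $\frac43$-competitive for graph orientation with arbitrary query costs, and no algorithm has a smaller ratio. If Step~2 uses an $\alpha$-approximation, the ratio is at most $\frac43\alpha$.
\end{theorem}

The proof consists of three lemmas. The first explains why the other edges may be ignored.

\begin{lemma}\label{lem:short}
Querying a vertex cover of $G^\circ$ and then running \Cleanup{} orients every edge of $G$.
\end{lemma}

\begin{proof}
After \Cleanup, no unqueried vertex has the weight of a queried neighbor in its interval. So every edge with a queried endpoint is oriented.

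Suppose some edge $\{u,v\}$ with $u\prec v$ has no queried endpoint. Choose one with the fewest vertices between $u$ and $v$ in the order. It is not short, so there is a common neighbor $z$ with $u\prec z\prec v$. By minimality, applied to $\{u,z\}$, the vertex $z$ has been queried. Normality gives $\ell_u<\ell_z$, $r_z<r_v$ and $\ell_v<r_u$. Hence $w_z\in I_z\subseteq I_u\cup I_v$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:corr}
Every short edge $\{u,v\}$ satisfies $d_u+d_v\ge q_uq_v$.
\end{lemma}

\begin{proof}
By~\eqref{eq:edge}, it suffices to show $\PP[A_u\cap A_v]\ge q_uq_v$. The event $A_u$ is the intersection of the independent events $w_z\notin I_u$ over all neighbors $z$ of $u$, and likewise for $A_v$. So we only have to compare the factors that belong to a common neighbor $z$. Let $u\prec v$. As the edge is short, either $z\prec u$ or $v\prec z$. In the first case the two events are $w_z\le\ell_u$ and $w_z\le\ell_v$. In the second they are $w_z\ge r_u$ and $w_z\ge r_v$. In both cases one event contains the other, so their joint probability is at least the product of their probabilities.
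\end{proof}

\begin{lemma}\label{lem:ineq}
The targets $f_v=(4y_v-1)/(3q_v)$ are at most $1$ and satisfy~\eqref{eq:cond} in $G^\circ$.
\end{lemma}

\begin{proof}
We have $4y_v-1\le3y_v\le3q_v$, so $f_v\le1$. Let $v$ be needy and let $\{u,v\}$ be short. Write $p,q,d$ for $p_v,q_v,d_v$. Then $1-y_v=p+d>0$ and $1-f_v=(p+4d)/(3q)$, so
\[
 \eta:=3a_v=\frac{p+4d}{q(p+d)}<3 .
\]
This implies $p>0$. With $j=3d/(p+d)$ we obtain
\begin{equation}\label{eq:j}
 \eta q=1+j,\qquad \frac dp=\frac{j}{3-j},\qquad p<\frac{2-j}{3},\qquad 0\le j<2 .
\end{equation}

The desired inequality $f_u\le a_vy_u$ is equivalent to $y_u(4-\eta q_u)\le1$. Lemma~\ref{lem:corr} gives $y_u=q_u-d_u\le pq_u+d$. By the inequality of arithmetic and geometric means,
\[
 y_u(4-\eta q_u)\le\frac{(\eta pq_u+\eta d)(4p-\eta pq_u)}{\eta p}\le\frac{(4p+\eta d)^2}{4\eta p}.
\]
It remains to show $(4p+\eta d)^2\le4\eta p$. After multiplication by $q/p$, this reads
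\[
 16pq+(1+j)\,d\Bigl(8+\frac{\eta d}{p}\Bigr)\le4+4j .
\]
The first term is at most $4$. By~\eqref{eq:j} and $\eta<3$, the second term is at most
\[
 j\cdot\frac{(1+j)(2-j)(24-5j)}{3(3-j)^2}.
\]
This is at most $4j$, because for $0\le j\le2$
\[
 12(3-j)^2-(1+j)(2-j)(24-5j)=60-86j+41j^2-5j^3\ge60-86j+31j^2>0 .
\]
The last step uses $86^2=7396<7440=4\cdot60\cdot31$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:short}, the algorithm is correct and has expected cost $\cost(K)$. Apply Lemma~\ref{lem:round} in $G^\circ$ with $S=U$ and the targets of Lemma~\ref{lem:ineq}. Since $1-q_vf_v=\frac43(1-y_v)$, inequality~\eqref{eq:target} yields a vertex cover $K^*$ of $G^\circ$ with $\cost(K^*)\le\frac43\E[\OPT]$. By~\eqref{eq:cost}, the cover from Step~2 has $\cost(K)\le\alpha\cdot\cost(K^*)$. The matching lower bound is proved in~\cite[Section~2]{BDE}.
\end{proof}

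Note that Step~2 is a weighted problem even for uniform query costs. On planar graphs, Baker's scheme~\cite{Baker} gives ratio $4/3+\eps$ in polynomial time. For sorting, Step~2 can be solved exactly.

\begin{corollary}\label{cor:sort}
For sorting $O(\log|V|)$ possibly overlapping sets, \ShortVC{} is $\frac43$-competitive and runs in polynomial time.
\end{corollary}

\begin{proof}
Let there be $k$ sets. After the initial \Cleanup, two remaining vertices are adjacent exactly if they share a set and their intervals overlap. Let $u\prec z\prec v$ share a set and let $\{u,v\}$ be an edge. Then $\ell_z\le\ell_v<r_u$, so $z$ is adjacent to $u$. Normality gives $r_z>r_u>\ell_v$, so $z$ is also adjacent to $v$. Thus every short edge joins consecutive members of some set, and at most $k$ short edges leave any prefix of the order. A left-to-right dynamic program solves Step~2 with $2^k$ states per prefix, by recording which left endpoints of these edges are in the cover.
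\end{proof}

The lower bound of~\cite{BDE} holds for a single edge with costs $1$ and $2$. Hence $4/3$ is the exact competitive ratio of sorting with arbitrary costs, already for one set.

\subsection{Orienting hypergraphs}
\label{sec:hyper}

\begin{theorem}\label{thm:hyper}
\BestVC{} has competitive ratio exactly $\frac32$ for hypergraph orientation. Given an $\alpha$-approximation for weighted vertex cover on $\bar G$ with $1\le\alpha\le2$, and any $\eps>0$, there is a randomized polynomial-time algorithm with ratio $\max\{\frac32,\alpha\}+\eps$.
\end{theorem}

Both claims follow from a rounding statement that needs no assumption on correlations. A \emph{fractional cover} is a vector $\xi\in[0,1]^V$ with $\xi_u+\xi_v\ge1$ on every edge.

\begin{lemma}\label{lem:general}
Let $\rho\in[\frac32,2]$. Let $(M,\xi)$ be any random pair of a vertex set and a fractional cover of $\bar G$ with $\xi=1$ on $M$, and put $p_v=\PP[v\in M]$. Let $S$ be a random independent set with $\PP[v\in S]\ge\E[(1-\rho\xi_v)^+]$ for all $v$. Then $\bar G$ has a vertex cover $K$ with
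\[
 c(K)+\sum_{v\notin K}p_vc_v\le\rho\,\E[c\cdot\xi].
\]
If the distributions are listed explicitly, $K$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Let $\gamma=\rho-1\in[\frac12,1]$ and $q_v=1-p_v$. In this proof, put
\[
 y_v=\E[(1-\rho\xi_v)^+],\qquad h_v=\E[(\rho\xi_v-1)^+].
\]
Then $y_v\le q_v$, $h_v\ge\gamma p_v$ and $y_v-h_v=1-\rho\E[\xi_v]$. Let $f_v=(y_v-h_v)/q_v$ if $y_v>h_v$, and $f_v=0$ otherwise. We have $f_v\le1$ and $1-q_vf_v\le\rho\E[\xi_v]$. By Lemma~\ref{lem:round} and~\eqref{eq:target}, it suffices to check~\eqref{eq:cond}.

Let $v$ be needy and let $u$ be a neighbor. We may assume $f_u>0$. From $y_v<f_v\le(y_v-\gamma p_v)/q_v$ we get $y_v>\gamma$, and hence $y_u\le1-y_v<\gamma$. In every outcome,
\[
 (\rho\xi_u-1)^+\ge(1-\rho\xi_v)^+-(1-\gamma)\mathbf 1[v\notin M].
\]
This is trivial if $\rho\xi_v\ge1$. Otherwise $v\notin M$, and it follows from $\xi_u\ge1-\xi_v$. Taking expectations gives $h_u\ge y_v-(1-\gamma)q_v\ge\gamma-\gamma q_v=\gamma p_v$.

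So $h_u\ge\gamma t$ for $t=\max\{p_u,p_v\}<1$. Therefore
\[
 f_u\le\frac{y_u-\gamma t}{1-t}\le\frac{y_u-\gamma p_v}{q_v},
\]
since the middle term decreases in $t$ when $y_u<\gamma$. Finally, $y_u+y_v\le1\le2\gamma$ gives
\[
 f_u+f_v\le\frac{y_u+y_v-2\gamma p_v}{q_v}\le y_u+y_v,
\]
and the last claim of Lemma~\ref{lem:round} applies.
\end{proof}

An approximation algorithm supplies the input of this lemma in the following way. The proof is in Appendix~\ref{app:lp}.

\begin{lemma}\label{lem:lp}
Suppose we have a $\rho$-approximation for weighted vertex cover on a graph, with $\rho\le2$. Given nonnegative costs $c$ with optimal cover cost $\tau$, and $\eps>0$, one can compute in polynomial time a fractional cover $\xi$ with $c\cdot\xi\le(1+\eps)\tau$, together with an explicit distribution over vertex covers that contain each vertex $v$ with probability at most $\rho\xi_v$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
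For \BestVC, apply Lemma~\ref{lem:general} with $\rho=\frac32$, $S=U$ and $\xi$ the indicator vector of the optimal query set. The lower bound is from~\cite{BDE}.

For the second claim, let $\rho=\max\{\frac32,\alpha\}$, $\eps\le1$ and $N=\lceil|V|/\eps^2\rceil$. Simulate $N$ independent realizations, with mandatory sets $M_i$ and optimal costs $\OPT_i$. The set $M_i$ depends only on the position of the weights relative to the interval endpoints, so it can be sampled from the input. For each $i$, apply Lemma~\ref{lem:lp} to $\bar G$ with the costs on $M_i$ set to zero, and then raise the fractional cover to $1$ on $M_i$. The resulting vector $\xi^i$ has $c\cdot\xi^i\le(1+\eps)\OPT_i$. The complement of the accompanying random cover contains each $v$ with probability at least $(1-\rho\xi^i_v)^+$.

Now apply Lemma~\ref{lem:general} with $i$ uniformly random. Let $\hat p_v$ be the fraction of the sets $M_i$ that contain $v$. We obtain a cover $K$ with
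\[
 c(K)+\sum_{v\notin K}\hat p_vc_v\le B:=\frac{\rho(1+\eps)}{N}\sum_i\OPT_i .
\]
The algorithm queries $K$ and runs \Cleanup.

Let $\Delta=\max_v|\hat p_v-p_v|$. Since $c(K)\le B$,
\[
 \cost(K)\le B+\sum_{v\in V}(p_v-\hat p_v)c_v+\Delta B .
\]
The middle term has expectation zero. Condition on any one sample. The others contribute variance at most $1/N$ to each $\hat p_v$, so the conditional expectation of $\Delta$ is at most $1/N+\sqrt{|V|/N}\le2\eps$. Thus $\E[\Delta B]\le2\eps\E[B]$, and the ratio is at most $\rho(1+\eps)(1+2\eps)$. Rescaling $\eps$ finishes the proof.
\end{proof}

\subsection{The vertex cover subproblem cannot be avoided}
\label{sec:hard}

Bampis et al.\ asked whether the vertex cover instances that arise from orientation admit better approximations than general ones. The following reduction, proved in Appendix~\ref{app:hard}, shows that in the worst case they do not.

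\begin{theorem}\label{thm:hard}
Suppose graph orientation with uniform costs has a polynomial-time $\rho$-competitive algorithm with $\rho\le2$. Then for every $\delta>0$, a randomized polynomial-time algorithm finds, in any $n$-vertex graph with vertex cover number $\tau$, a vertex cover of expected size at most $\rho\tau+\delta n$.
\end{theorem}

For every $\delta>0$, it is NP-hard to distinguish $\tau\le(\frac12+\delta)n$ from $\tau\ge(1-\delta)n$ under the Unique Games Conjecture~\cite{KR}. A recent preprint~\cite{OAI} proves this without the conjecture. Given this hardness, Theorem~\ref{thm:hard} and Markov's inequality rule out any constant ratio below $2$ in polynomial time on general graphs, unless $\mathrm{NP}=\mathrm{RP}$.

\section{More adaptivity: improved results for hypergraphs}
\label{sec:adaptive}

\subsection{Beating $3/2$ on all hypergraphs}

Let $\rho=1.48$. The next algorithm uses a threshold step like the one in~\cite{BDE}, with two changes. It looks at membership in the optimal solution, and it recomputes the probabilities after every query. We make no claim about its running time.

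\begin{center}
\fbox{\parbox{0.92\textwidth}{
\textbf{Algorithm 2:} \AdaptiveVC
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Compute $y_v$ for every vertex of the current normal instance.
\item If some $v$ has $y_v\le1-1/\rho$, query it, run \Cleanup, and return to Step~1 with the residual instance.
\item Otherwise, run \BestVC.
\end{enumerate}}}
\end{center}

\begin{theorem}\label{thm:adaptive}
\AdaptiveVC{} is $1.48$-competitive for hypergraph orientation with arbitrary query costs.
\end{theorem}

The loss of $3/2$ comes from edges of $\bar G$ on which exactly one endpoint is mandatory, each with probability $1/2$. We show that Step~2 removes this situation.

We need Harris's inequality~\cite{Harris}: under a product measure on real variables, two increasing events are positively correlated. Call an event \emph{$v$-monotone} if it is preserved by lowering weights of vertices $z\prec v$ and by raising the other weights. After a change of signs, Harris's inequality applies to any two $v$-monotone events.

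\begin{lemma}\label{lem:same}
Suppose that $y_z>1-1/\rho$ for all vertices $z$. Let $\{u,v\}$ be an edge of $\bar G$ with $u\prec v$, and let $g=1-y_u-y_v$. Then $g+d_u+d_v\ge\kappa y_u$, where $\kappa=0.18$.
\end{lemma}

\begin{proof}
If $u$ and $v$ have a common neighbor $z$, then $g\ge y_z>\kappa$. So assume they have none. Since $g=\PP[u,v\notin U]$, by~\eqref{eq:edge} it suffices to prove
\begin{equation}\label{eq:same}
 \PP[A_u\cap A_v]+\PP[u,v\in M]\ge\kappa q_u .
\end{equation}
Every vertex $z$ has $p_z<1/\rho$. Hence, for any event $D'$,
\begin{equation}\label{eq:cheap}
 \PP[D']\ge\tfrac56\quad\Longrightarrow\quad\PP[A_z\mid D']\ge1-\tfrac{6}{5\rho}>\kappa .
\end{equation}

Let $z_1\prec\dots\prec z_k$ be the neighbors of $u$ strictly between $u$ and $v$. Call $z_j$ \emph{low} if $w_{z_j}<r_u$, and let $\delta_j<1$ be the probability of this. A low vertex makes $u$ mandatory. Let $D_j$ be the event that none of $z_1,\dots,z_j$ is low. Put $D=D_k$ and $b=\PP[A_v\mid D]$. Then $A_u\subseteq D$, and conditioning on $D$ gives a product measure.

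The event $A_v$ is $v$-monotone. On $D$, the event $A_u$ says that no hyperedge forces $u$ as a non-head and that $w_z\ge r_u$ for all neighbors $z\succeq v$ of $u$. This event is $v$-monotone as well. Harris's inequality gives
\begin{equation}\label{eq:both}
 \PP[A_u\cap A_v]\ge\PP[D]\,\PP[A_u\mid D]\,b=q_ub .
\end{equation}
If $b\ge\kappa$, we are done. Otherwise $\PP[D]<\frac56$ by~\eqref{eq:cheap}. Let $i$ be the first index with $\PP[D_i]<\frac56$, and fix $j\le i$.

Let $L_j$ be the event that no hyperedge forces $z_j$ as a non-head. It contains $A_{z_j}$ and depends only on weights of vertices before $z_j$. So $\PP[L_j\mid D]=\PP[L_j\mid D_{j-1}]>\kappa$ by~\eqref{eq:cheap}. Let $C_j$ be the event that no hyperedge avoiding $z_j$ forces $v$.

Consider a hyperedge that contains both $z_j$ and $v$. Its head is not $v$, because $z_j\prec v$. Its head is not $z_j$, because $z_j$ is not adjacent to $v$. If it forces $v$, then all its vertices before $z_j$ have weight above $\ell_v\ge\ell_{z_j}$, so it also forces $z_j$. Therefore $L_j\cap C_j\subseteq A_v$. Both $L_j$ and $C_j$ are $v$-monotone, so Harris's inequality gives $b\ge\kappa\,\PP[C_j\mid D]$.

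The event $C_j$ does not depend on $w_{z_j}$. Hence the probability that $z_j$ is the only low vertex and that $C_j$ fails is at least
\[
 \PP[D]\,\frac{\delta_j}{1-\delta_j}\Bigl(1-\frac b\kappa\Bigr).
\]
These events are disjoint for different $j$, and each of them makes both $u$ and $v$ mandatory. Moreover,
\[
 \sum_{j\le i}\frac{\delta_j}{1-\delta_j}\ge\sum_{j\le i}\ln\frac1{1-\delta_j}=\ln\frac1{\PP[D_i]}>\ln\frac65>\kappa .
\]
As $\PP[D]\ge q_u$, we conclude that $\PP[u,v\in M]\ge q_u(\kappa-b)$. Adding~\eqref{eq:both} proves~\eqref{eq:same}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
We use induction on the number of vertices. Suppose Step~2 applies and queries the set $Q$, consisting of $v$ and some mandatory vertices. Let $Q^*=V\setminus U$. Since $\PP[v\in Q^*]\ge1/\rho$, we have $\E[c(Q)]\le\rho\,\E[c(Q^*\cap Q)]$. The set $Q^*\setminus Q$ is feasible for the residual instance. By induction, the remaining expected cost is at most $\rho\,\E[c(Q^*\setminus Q)]$.

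Now suppose Step~3 applies. Choose the targets $f_v=(1.48y_v-0.48)/q_v\le1$, so that $1-q_vf_v=\rho(1-y_v)$. By Lemma~\ref{lem:round} and~\eqref{eq:target}, it suffices to show $f_u+f_v\le y_u+y_v$ on every edge of $\bar G$. Let $B(y)=1.48-0.48/y$, which is positive for $y>1-1/\rho$. Substituting $q_v=y_v+d_v$ gives
\[
 f_v-y_v=0.92y_v-0.44-e_v,\qquad\text{where}\quad
 e_v=\frac{0.48(2y_v-1)^2}{y_v}+\frac{B(y_v)\,d_v}{y_v+d_v}\ge0 .
\]
With $g=1-y_u-y_v\ge0$, we therefore need $0.92g+e_u+e_v\ge0.04$.

If an endpoint has $y<0.4$, the first term of its value $e$ already exceeds $0.048$. Otherwise, use that $B(y)\ge0.7y$ on $[0.4,1]$, which follows from concavity and the values at the two ends. It gives $e_u\ge\chi(d_u)$ and $e_v\ge\chi(d_v)$ for $\chi(d)=0.28d/(0.4+d)$. Also $0.92g\ge\chi(g)$. The function $\chi$ is increasing and subadditive, so Lemma~\ref{lem:same} yields
\[
 0.92g+e_u+e_v\ge\chi(g+d_u+d_v)\ge\chi(0.072)>0.04 .\qedhere
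\]
\end{proof}

\subsection{A best possible algorithm for a single hyperedge}

\begin{theorem}\label{thm:single}
For a single hyperedge with arbitrary query costs, there is a polynomial-time $\frac43$-competitive algorithm. This ratio is best possible.
\end{theorem}

\begin{proof}
Let the hyperedge have head $u$ and further vertices $v_1\prec\dots\prec v_k$. Let $D_j$ be the event that $w_{v_1},\dots,w_{v_j}\ge r_u$. Put $q=q_u=\PP[D_k]$ and $m=\E[c(M)]$. Define
\[
 C=\sum_jc_{v_j}\PP[D_{j-1}],\qquad X=\sum_jc_{v_j}\PP[D_{j-1}]\,\mathbf 1[w_u\le\ell_{v_j}],\qquad t=\E[X]/C .
\]
If $C=0$, we query $v_1,\dots,v_k$ for free and run \Cleanup. So assume $C>0$, which implies $t>0$.

The first strategy queries $u$ and runs \Cleanup, at expected cost $m+qc_u$. The second queries $v_1,v_2,\dots$ until a weight falls into $I_u$ or no vertex is left, and then runs \Cleanup. It reaches $v_j$ exactly on $D_{j-1}$, and on that event $v_j$ is mandatory if and only if $w_u>\ell_{v_j}$. So its expected cost is $m+tC$. The algorithm takes the cheaper strategy and pays $m+\mu$, where $\mu=\min\{qc_u,tC\}$.

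The same observation shows $m\ge(1-q)c_u+(1-t)C$. On $D_k$, the head is not mandatory, and the non-mandatory vertices $v_j$ cost at least $X$ in total. The optimum pays for the head or for all of them. Since $X$ is independent of $D_k$ and $0\le X\le C$,
\[
 \E[\OPT]\ge m+q\,\E[\min\{c_u,X\}]\ge m+qt\min\{c_u,C\}.
\]
Let $s=t$ if $c_u\le C$, and $s=q$ otherwise. In both cases $qt\min\{c_u,C\}\ge s\mu$ and $m\ge(1-s)\mu/s$. Hence
\[
 \tfrac43\E[\OPT]-(m+\mu)\ge\mu\Bigl(\frac{1-s}{3s}+\frac{4s}3-1\Bigr)=\mu\,\frac{(2s-1)^2}{3s}\ge0 .
\]
The lower bound is again the single edge of~\cite{BDE}.
\end{proof}

\section{Conclusion}

We have shown that the competitive ratio is exactly $4/3$ for graphs, for sorting and for a single hyperedge, and exactly $3/2$ for vertex cover-based algorithms. For general hypergraphs it lies between $4/3$ and $1.48$. We have not optimized the upper bound, and we conjecture that $4/3$ is the truth. The obstacle is that an edge of $\bar G$ with negatively correlated endpoints need not be resolved by mandatory queries, so Lemma~\ref{lem:short} has no direct analogue. It also remains open to find the best ratio for graphs that can be obtained from an $\alpha$-approximation with $1<\alpha<3/2$.

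\appendix
\section{Appendix for Section~\ref{sec:cover}}

\subsection{Proof of Lemma~\ref{lem:lp}}
\label{app:lp}

We follow the method of Carr and Vempala~\cite{CV}. If $\tau=0$, the approximate cover has cost zero, and we return it together with its indicator vector. Otherwise, consider the following linear program, in which $K$ ranges over all vertex covers:
\[
 \min\ c\cdot\xi\quad\text{s.t.}\quad \xi_u+\xi_v\ge1\ \ \forall\{u,v\}\in E,\quad
 \rho\xi_v\ge\sum_{K\ni v}\mu_K\ \ \forall v,\quad \sum_K\mu_K=1,\quad \xi,\mu\ge0 .
\]
Its dual is
\[
 \max\ t+\sum_e\pi_e\quad\text{s.t.}\quad \rho\lambda_v+\sum_{e\ni v}\pi_e\le c_v\ \ \forall v,\quad
 t\le\lambda(K)\ \ \forall K,\quad \pi,\lambda\ge0 .
\]

Given a number $T$, run the ellipsoid method~\cite{GLS} on the dual constraints together with $t+\sum_e\pi_e\ge T$. To separate a point, first check the constraints that are not indexed by a cover. Then run the approximation algorithm with costs $\lambda$, and check $t\le\lambda(K)$ for the cover $K$ it returns. Suppose no violation is found. Then $t\le\rho\lambda(K^*)$ for a cover $K^*$ that is optimal for $c$, and so
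\[
 T\le t+\sum_e\pi_e\le\sum_{v\in K^*}\Bigl(\rho\lambda_v+\sum_{e\ni v}\pi_e\Bigr)\le\tau .
\]
For $T>\tau$, a violation is therefore always found. The method then proves infeasibility using polynomially many covers. By duality, the primal program restricted to these covers has value less than $T$.

One call with costs $c$ determines $\tau$ within a factor of $2$. So we can try $O(1/\eps)$ values of $T$, one of which lies in $(\tau,(1+\eps)\tau]$. We solve the primal program over all covers generated in these runs. Finally we cap $\xi$ at $1$, which preserves all constraints.\qed

\subsection{Proof of Theorem~\ref{thm:hard}}
\label{app:hard}

We multiply the given graph by a fixed graph $S$ that has only small independent sets and can be realized with almost no mandatory vertices. The graph $S$ is modeled on the Specker graphs (see~\cite{EHS}). The treatment of the product follows Zhu~\cite{Zhu}.

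\paragraph{The graph $S$.}
Fix an integer $k\ge\max\{2,7/\delta\}$. For $j\in[k]$, let $R_j=(2k)^{k-j}$ and $L_j=kR_j$, and let $N=kR_1$. The vertex set of $S$ is $[N]\times[k]$. For $i<j$, join $(x,i)$ to $(x',j)$ if $0\le x'-(x+R_i)<L_j$. There are no other edges.

We claim that an independent set contains at most a $5/k$ fraction of the vertices. Let $X_j$ be the set of first coordinates of its vertices on level $j$. Let $Y_j=\bigcup_{i<j}(X_i+R_i)\subseteq[2N]$. By independence, $Y_j$ avoids $(x-L_j,x]$ for each $x\in X_j$.

Suppose $x\in X_j$ and $x+R_j\in Y_j$. The first element $t$ of $Y_j$ after $x$ satisfies $t-x\le R_j$, and $Y_j$ avoids $[t-L_j,t)$. At most $2N/L_j+1$ elements of $Y_j$ are preceded by such a gap, and each arises from at most $R_j$ values of $x$. So there are at most $2N/k+R_j\le3N/k$ such $x$. Hence $|Y_{j+1}|\ge|Y_j|+|X_j|-3N/k$. Summing over $j$ gives $\sum_j|X_j|\le5N$, as claimed.

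\paragraph{The instance.}
Let $\Gamma$ be the given graph. Let $G$ have vertex set $V(\Gamma)\times V(S)$, where two pairs are adjacent if they are adjacent in both coordinates. A vertex with second coordinate $(x,j)$ gets cost $1$ and the interval $(x-L_j+\frac14,\,x+R_j-\frac14)$. Its weight is uniform on $(x-\frac18,x+\frac18)$ with probability $1-|V(G)|^{-2}$, and uniform on the whole interval otherwise.

Consider an edge of $S$ between $(x,i)$ and $(x',j)$ with $i<j$, and let $(\ell,r)$ and $(\ell',r')$ be the two intervals. Since $R_i\ge2L_j$, we have
\[
 \ell<x+\tfrac18<\ell'<r<x'-\tfrac18<r' .
\]
So the instance is normal. With probability at least $1-1/|V(G)|$, no weight lies in the interval of a neighbor, and then every vertex cover of $G$ is feasible. The product of a minimum cover of $\Gamma$ with $V(S)$ covers $G$. Hence $\E[\OPT]\le\tau|V(S)|+1$.

\paragraph{Decoding.}
Simulate the algorithm on this instance and let $W$ be the set of vertices it does not query. This set is independent in $G$. Let $W'$ consist of those $(h,s)\in W$ for which $W$ contains no pair $(h',s)$ with $h'$ adjacent to $h$. For each $s$, the set $W'_s=\{h:(h,s)\in W'\}$ is independent in $\Gamma$.

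For each $h$, the set $\{s:(h,s)\in W\setminus W'\}$ is independent in $S$. Indeed, suppose it contains adjacent vertices $s$ and $s'$. Then $(h',s)\in W$ for some neighbor $h'$ of $h$, and this vertex is adjacent to $(h,s')\in W$, a contradiction. Thus
\[
 |W|\le|V(S)|\Bigl(\max_s|W'_s|+\frac{5n}{k}\Bigr).
\]
We output the complement of a largest set $W'_s$. This is a vertex cover of $\Gamma$, and its expected size is at most
\[
 \frac{\rho\,\E[\OPT]}{|V(S)|}+\frac{5n}k\le\rho\tau+\frac{7n}k\le\rho\tau+\delta n .
\]
This proves the theorem.\qed

\end{document}
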